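# Optimal vaccination of the general stochastic epidemic and monotone switching curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Markovian SIR epidemic in which any number of susceptibles may be vaccinated at any time, the aim being to minimize the expected total cost of infections and vaccinations. This impulse control problem goes back to Abakuks (1974), who found the form of the optimal policy when every intervention must cover all susceptibles. We determine that form without the restriction. If a vaccination costs no more than an infection, the value function is supermodular and convex in the number of susceptibles, and it is optimal to vaccinate down to a level that is nonincreasing in the number of infectives. The result extends to incidence rates that are convex in the number of susceptibles, and neither assumption can be dropped. We also identify the switching curve in large populations: with $y$ infectives present, the optimal residual reproduction number is $1+2/y+o(1/y)$, whatever the price of the vaccine.

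## 1. Introduction and summary

Consider the following quasi-variational inequality (QVI) for a function $v$ on $\mathbb N^2$, where $\mathbb N=\{0,1,\dots\}$:

$$
\begin{cases}
v(x,y)=\min\left[\dfrac{\lambda_x\big(1+v(x-1,y+1)\big)+v(x,y-1)}{1+\lambda_x},\ \ k+v(x-1,y)\right], & x,y\ge1,\\[2mm]
v(x,0)=v(0,y)=0 .
\end{cases}
\tag{1.1}
$$

Here $k>0$, and the case of main interest is $\lambda_x=x/\rho$ with $\rho>0$.

In this case (1.1) is the dynamic programming equation for the vaccination of the general stochastic epidemic. A closed population contains $x$ susceptibles and $y$ infectives. Infections occur at rate $xy$ and removals at rate $\rho y$. Each infection costs $1$. A controller observes the epidemic and may at any time vaccinate any number of susceptibles, at cost $k$ each. Waiting allows further infections, but it saves the vaccine if the outbreak dies out.

Abakuks [2] introduced this problem, after treating the isolation of infectives in [1]. He solved it under the restriction that an intervention immunizes *all* susceptibles, and he also considered the effect of lifting the restriction. As far as we know, the form of the optimal unrestricted policy has not been established, there or since. The basic question is whether the vaccination region

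$$
\mathcal V=\{(x,y):\ x,y\ge1,\ \ v(x,y)=k+v(x-1,y)\}
\tag{1.2}
$$

lies above a monotone curve. In other words, if vaccination is optimal in one state, must it be optimal in every state with more susceptibles or more infectives?

The usual route to such a result is to show that each step of the recursion preserves convexity and supermodularity (see [9]). This route is closed here, because the epidemic itself preserves neither property. The expected final size of the uncontrolled epidemic is not convex in $x$ and not supermodular (Remark 5.1). There are two competing effects. More infectives make a given susceptible more likely to be infected, but they can also reduce the harm that this infection does to others.

Our approach is to compare these effects at every exchange rate simultaneously. Put

$$
p(x,y)=1-v(x,y)+v(x-1,y),\qquad q(x,y)=1+v(x-1,y+1)-v(x,y).
\tag{1.3}
$$

Thus $1-p$ is the marginal cost of a susceptible, and $q$ is the full cost of an infection. We show that for all $\alpha\ge0$ and $\beta\ge1-k$, the sequence

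$$
y\longmapsto p(x,y)-\alpha q(x,y)-\beta
\tag{1.4}
$$

is positive exactly on an initial segment of $\mathbb N$. The family (1.4) is closed under the recursion in $x$, with $\alpha$ increasing at each step. At the boundary $y=0$, this increase is just enough to absorb the growth of $v(x,1)$, which obeys a Riccati inequality. We deduce that for $k\le1$,

$$
\mathcal V=\{(x,y):\ y\ge1,\ x>b(y)\}\quad\text{with } b \text{ nonincreasing}
$$

(Theorem 3.1). This holds for every $\rho$, and more generally whenever $\lambda_x$ is convex in $x$.

We then compare the curve $b$ with the herd immunity level $\rho$. For each $y\ge2$, we prove that $b(y)/\rho$ converges as $\rho\to\infty$ to a number $\xi_y>1$. The limit is given by a scalar recursion, does not depend on $k$, and satisfies $\xi_y=1+2/y+o(1/y)$ (Theorem 4.1).

The control of epidemics has a large literature, whose early part is surveyed by Wickwire [13]. For deterministic models the form of optimal vaccination was obtained by Morton and Wickwire [11] and Behncke [5]. For stochastic models, the work closest to ours after [2] is that of Clancy [6], who extended Abakuks' analysis to general infection and removal rates. The allocation of a given stock of vaccine among stochastic epidemics is studied in [8, 14], and Markov decision methods are applied to epidemic fade-out in [4]. Two of our tools have well-known antecedents. Propagating a sign pattern through a recursion is the variation diminishing idea (see Karlin [7]), and our Riccati inequality is a controlled analogue of the Aizenman–Newman inequality [3] for the mean cluster size in percolation.

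Section 2 formulates the problem and treats total immunization, for which a short direct argument suffices. Section 3 proves the existence of the monotone switching curve, and Section 4 computes its limit in large populations. Section 5 shows that the conclusion can fail if either assumption is removed.

## 2. The vaccination problem

### 2.1. General formulation

The state $(X,Y)\in\mathbb N^2$ records the numbers of susceptibles and infectives. In a state $(x,y)$ with $y\ge1$, a removal $(x,y)\to(x,y-1)$ occurs at some rate $\Gamma(x,y)>0$, and an infection $(x,y)\to(x-1,y+1)$ occurs at rate $\lambda_x\Gamma(x,y)$. We suppose that $\lambda_0=0$ and that

$$
\delta_x:=\lambda_x-\lambda_{x-1}>0,\qquad x\ge1 .
$$

The number $\lambda_x$ is the current reproduction number. A policy is a nondecreasing sequence of stopping times, at each of which one susceptible is vaccinated: $(x,y)\to(x-1,y)$. Several of these times may coincide. The epidemic ends when $Y=0$. Its cost is the number of infections plus $k$ times the number of vaccinations.

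Every transition decreases $2x+y$, so (1.1) has a unique solution $v$, and $v\ge0$. Unless stated otherwise, "by induction" means by induction on $2x+y$.

By (1.1), the cost incurred so far plus $v(X,Y)$ is a bounded submartingale under every policy. It is a martingale under the policy that vaccinates exactly when the state is in $\mathcal V$. Hence $v$ is the minimal expected cost, and that policy is optimal.

We shall use two assumptions.

**(H1)** $0<k\le1$.

**(H2)** The sequence $(\delta_x)_{x\ge1}$ is nondecreasing.

Assumption (H2) covers the general stochastic epidemic. It also covers the nonlinear incidence $\lambda_x=x^r/\rho$ with $r\ge1$ (see [10] for such models).

We write $c=1-k$. In addition to $p$ and $q$, which are defined by (1.3) for $x\ge1$ and $y\ge0$, we set

$$
d(x,y)=v(x,y+1)-v(x,y),\qquad a_x=1+v(x,1),\qquad x,y\ge0 .
$$

Directly from the definitions,

$$
q(x,y)=p(x,y)+d(x-1,y)=p(x,y+1)+d(x,y),
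\tag{2.1}
$$

$$
p(x,0)=1,\qquad q(x,0)=a_{x-1},\qquad d(0,y)=0 .
\tag{2.2}
$$

The loss caused by waiting is measured by

$$
\sigma(x,y)=\lambda_x\,q(x,y)-d(x,y-1),\qquad x,y\ge1,
\tag{2.3}
$$

and we put $\sigma(0,y)=0$. The QVI (1.1) then takes the form

$$
\min\big[\sigma(x,y),\ p(x,y)-c\big]=0,\qquad x,y\ge1 .
\tag{2.4}
$$

Throughout, a term multiplied by $\lambda_0$ is understood to be zero.

**Lemma 2.1.** *For all $x,y\ge1$,*

$$
\begin{aligned}
(1+\lambda_x)\,p(x,y)={}&p(x,y-1)+\lambda_{x-1}\,p(x-1,y+1)-\delta_x\,d(x-1,y)\\
&+\sigma(x,y)-\sigma(x-1,y),
\end{aligned}
\tag{2.5}
$$

$$
(1+\lambda_x)\,q(x,y)=q(x,y-1)+d(x-1,y)+\sigma(x,y).
\tag{2.6}
$$

*Proof.* By (2.1), $d(x,y-1)=q(x,y-1)-p(x,y)$. So (2.3) reads

$$
\lambda_x\,q(x,y)+p(x,y)=q(x,y-1)+\sigma(x,y).
$$

Substituting $p(x,y)=q(x,y)-d(x-1,y)$ gives (2.6). Eliminating $q$ instead gives

$$
(1+\lambda_x)\,p(x,y)=p(x,y-1)+d(x-1,y-1)-\lambda_x\,d(x-1,y)+\sigma(x,y).
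$$

By (2.3) and (2.1) at the point $(x-1,y)$,

$$
d(x-1,y-1)=\lambda_{x-1}\big[p(x-1,y+1)+d(x-1,y)\big]-\sigma(x-1,y),
$$

and for $x=1$ both sides of this identity vanish. This yields (2.5). ∎

### 2.2. The case of total immunization

In the restricted problem of [2], the only possible intervention immunizes all $x$ susceptibles, at cost $A+kx$ with $A\ge0$. Its value $v^A$ solves (1.1) with the second term of the minimum replaced by $A+kx$. The monotonicity in $y$ in the next statement is due to Abakuks. We do not know a reference for the monotonicity in $x$.

**Proposition 2.1.** *Assume (H2). If total immunization is optimal at $(x,y)$, where $x,y\ge1$, then it is optimal at $(x,y+1)$ and at $(x+1,y)$.*

*Proof.* Let $S(x,y)=A+kx-v^A(x,y)\ge0$, and $s(x,y)=S(x,y)/\lambda_x$ for $x\ge1$. Immunization is optimal exactly when $s=0$, and

$$
(1+\lambda_x)\,s(x,y)=\big[S(x-1,y+1)-c+s(x,y-1)\big]^+,\qquad x,y\ge1 .
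\tag{2.7}
$$

Since $S(x,1)\le S(x,0)$ and $S(0,y)=A$, induction in (2.7) shows that $S$ is nonincreasing in $y$.

We prove by induction that $s(x+1,y)\le s(x,y)$ for $x\ge1$. For $y=0$ this holds because $\lambda_x$ and $\lambda_x/x$ are nondecreasing. Let $y\ge1$. We have $\lambda_{x-1}s(x,y+1)\le S(x-1,y+1)$, by the induction hypothesis if $x\ge2$ and trivially if $x=1$. Therefore

$$
S(x,y+1)\le S(x-1,y+1)+\delta_x\,s(x,y+1)\le S(x-1,y+1)+\delta_{x+1}\,s(x,y).
$$

Insert this and $s(x+1,y-1)\le s(x,y-1)$ into (2.7) at $(x+1,y)$. We obtain

$$
(1+\lambda_{x+1})\,s(x+1,y)\le(1+\lambda_x)\,s(x,y)+\delta_{x+1}\,s(x,y)=(1+\lambda_{x+1})\,s(x,y). \qquad ∎
$$

This argument compares average savings. When vaccination may be partial, the decision depends on marginal costs, and we need second differences of $v$. They are the subject of the next section.

## 3. Existence of a monotone switching curve

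Throughout this section we assume (H1) and (H2). In particular, $p\ge c\ge0$ by (2.2) and (2.4).

### 3.1. A priori estimates

**Lemma 3.1.** *The function $v$ is nondecreasing in each variable, and*

$$
0\le d(x,y)\le a_x-1,\qquad x,y\ge0 .
\tag{3.1}
$$

*In particular, $(a_x)$ is nondecreasing and $q\ge p\ge0$.*

*Proof.* The inequality $v(x,y)\le v(x,y+1)$ is clear if $xy=0$. In general it follows by induction, comparing the two terms of (1.1) one by one. Thus $d\ge0$.

Monotonicity in $x$ means that $p\le1$. This is clear if $y=0$ or $p(x,y)=c$. Otherwise $\sigma(x,y)=0$, and (2.5) gives $(1+\lambda_x)p(x,y)\le1+\lambda_{x-1}$ by induction.

The upper bound in (3.1) is an equality if $xy=0$. Let $x,y\ge1$. If $(x,y)\in\mathcal V$, then (1.1) gives $d(x,y)\le d(x-1,y)$. If not, it gives

$$
(1+\lambda_x)\,d(x,y)\le\lambda_x\,d(x-1,y+1)+d(x,y-1).
$$

In both cases we conclude by induction, using $a_{x-1}\le a_x$. ∎

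The next estimate bounds the growth in $x$ of the cost of an outbreak started by one infective. An extra susceptible is infected with probability at most $\delta_x a_{x-1}$, and its infection then costs at most $a_{x-1}$. The proof makes this precise.

**Lemma 3.2.** *For all $x\ge1$,*

$$
a_x-a_{x-1}\le\delta_x\,a_{x-1}^2 .
\tag{3.2}
$$

*Proof.* Put $m=1-p$ and $w(x,y)=y+v(x,y)$. We prove by induction that

$$
m(x,y)\le\delta_x\,a_{x-1}\,w(x-1,y),\qquad x\ge1,\ y\ge0 .
\tag{3.3}
$$

The case $y=1$ is (3.2). For $y=0$ both sides vanish, so let $y\ge1$.

Suppose first that $\sigma(x-1,y)>0$. Then $x\ge2$, and (2.4) gives $m(x,y)\le k=m(x-1,y)$. The right side of (3.3) is nondecreasing in $x$ by (H2) and Lemma 3.1. Hence (3.3) follows from the induction hypothesis at $(x-1,y)$.

Suppose next that $\sigma(x-1,y)=0$. This can be written as

$$
(1+\lambda_{x-1})\,w(x-1,y)=w(x-1,y-1)+\lambda_{x-1}\,w(x-2,y+1)+1,
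$$

also when $x=1$. Using (2.5), then (3.1) and the induction hypothesis, we get

$$
\begin{aligned}
(1+\lambda_x)\,m(x,y)&\le m(x,y-1)+\lambda_{x-1}\,m(x-1,y+1)+\delta_x\big(1+d(x-1,y)\big)\\
&\le\delta_x\,a_{x-1}\big[w(x-1,y-1)+\lambda_{x-1}\,w(x-2,y+1)+1\big]\\
&=\delta_x\,a_{x-1}(1+\lambda_{x-1})\,w(x-1,y).
\end{aligned}
$$

Since $\lambda_{x-1}\le\lambda_x$, this proves (3.3). ∎

### 3.2. A single crossing property

For $x\ge1$, $\alpha\ge0$ and $\beta\ge c$, define

$$
F_x^{\alpha,\beta}(y)=p(x,y)-\alpha\,q(x,y)-\beta,\qquad y\ge0 .
$$

Since $q\ge0$, the complementarity condition (2.4) shows that for $y\ge1$,

$$
F_x^{\alpha,\beta}(y)>0\quad\Longrightarrow\quad\sigma(x,y)=0 .
\tag{3.4}
$$

**Proposition 3.1.** *Let $x\ge1$, $\alpha\ge0$, $\beta\ge c$ and $y\ge0$. If $F_x^{\alpha,\beta}(y+1)>0$, then $F_x^{\alpha,\beta}(y)>0$.*

*Proof.* We argue by induction on $x$, for all $\alpha$, $\beta$ and $y$ at once. Write $F=F_x^{\alpha,\beta}$ and suppose that $F(y+1)>0$. Then $\sigma(x,y+1)=0$ by (3.4). Moreover $\alpha<1$, because $q\ge p\ge0$ and $\beta\ge0$.

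1\. Subtract $\alpha$ times (2.6) from (2.5). For every $z\ge1$ this gives

$$
(1+\lambda_x)F(z)=F(z-1)+H(z)+(1-\alpha)\,\sigma(x,z)-\sigma(x-1,z),
\tag{3.5}
$$

where

$$
H(z)=\lambda_{x-1}\,p(x-1,z+1)-(\alpha+\delta_x)\,d(x-1,z)-\lambda_x\beta .
\tag{3.6}
$$

If $H(y+1)\le0$, then (3.5) at $z=y+1$ yields $F(y)\ge(1+\lambda_x)F(y+1)>0$, as required. This is always the case when $x=1$, since then $H\equiv-\lambda_1\beta$. From now on we assume that $x\ge2$ and $H(y+1)>0$.

2\. Put

$$
\tilde\alpha=\alpha+\delta_x,\qquad \tilde\beta=\frac{\lambda_x}{\lambda_{x-1}}\,\beta\ge\beta,\qquad \tilde F=F_{x-1}^{\tilde\alpha,\tilde\beta}.
$$

By (2.3), $d(x-1,z)=\lambda_{x-1}q(x-1,z+1)-\sigma(x-1,z+1)$. Hence

$$
H(z)=\lambda_{x-1}\tilde F(z+1)+\tilde\alpha\,\sigma(x-1,z+1).
\tag{3.7}
$$

Since $d\ge0$ and $H(y+1)>0$, formula (3.6) shows that $p(x-1,y+2)>\tilde\beta\ge c$. Thus $\sigma(x-1,y+2)=0$, and (3.7) gives $\tilde F(y+2)>0$. The induction hypothesis now yields

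$$
\tilde F(z)>0,\qquad 0\le z\le y+2 .
\tag{3.8}
$$

By (3.4), (3.7) and (3.8), we have $\sigma(x-1,z)=0$ and $H(z)>0$ for $1\le z\le y$. As $\alpha<1$, identity (3.5) gives

$$
(1+\lambda_x)F(z)>F(z-1),\qquad 1\le z\le y .
$$

It therefore suffices to prove that $F(0)>0$.

3\. By (2.2) and (3.8),

$$
\tilde F(0)=1-\tilde\alpha\,a_{x-2}-\tilde\beta>0 .
$$

In particular $\alpha\,a_{x-2}<1$. Lemma 3.2 and (H2) then give

$$
\alpha\,a_{x-1}\le\alpha\,a_{x-2}+\delta_{x-1}(\alpha\,a_{x-2})\,a_{x-2}\le(\alpha+\delta_x)\,a_{x-2}=\tilde\alpha\,a_{x-2}.
$$

Consequently $F(0)=1-\alpha\,a_{x-1}-\beta\ge\tilde F(0)>0$. ∎

### 3.3. Convexity and the optimal policy

For $y\ge1$, define

$$
b(y)=\sup\{x\ge1:\ v(x,y)-v(x-1,y)<k\}\in\mathbb N\cup\{\infty\},
$$

with $\sup\emptyset=0$. We can now state our main result.

**Theorem 3.1.** *Assume (H1) and (H2). Then the marginal cost $v(x,y)-v(x-1,y)$ is nondecreasing in $x$ and in $y$. Consequently $b$ is nonincreasing, and*

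$$
\mathcal V=\{(x,y):\ y\ge1,\ x>b(y)\}.
$$

*The policy that vaccinates $(x-b(y))^+$ susceptibles in each state $(x,y)$ with $y\ge1$ is optimal.*

*Proof.* Apply Proposition 3.1 with $\alpha=0$ and $\beta=p(x,y)\ge c$. Since $F_x^{0,\beta}(y)=0$, we get $p(x,y+1)\le p(x,y)$. This is the monotonicity in $y$. Together with (2.1), it gives

$$
0\le p(x,y+1)\le p(x,y),\qquad 0\le d(x-1,y)\le d(x,y).
\tag{3.9}
$$

Now put $C(x,y)=p(x+1,y)-p(x,y)$ for $x\ge1$, so that $C(x,0)=0$. We prove by induction that

$$
C(x,y)\le0\quad\text{and}\quad\sigma(x+1,y)\ge\sigma(x,y),\qquad x,y\ge1 .
\tag{3.10}
$$

Let $G=\sigma(x+1,y)-2\sigma(x,y)+\sigma(x-1,y)$. Subtracting (2.5) at $(x,y)$ from (2.5) at $(x+1,y)$, we find

$$
\begin{aligned}
(1+\lambda_{x+1})\,C(x,y)-G={}&C(x,y-1)+\lambda_{x-1}\,C(x-1,y+1)\\
&-\big[\delta_{x+1}\,p(x,y)-\delta_x\,p(x,y+1)\big]\\
&-\big[\delta_{x+1}\,d(x,y)-\delta_x\,d(x-1,y)\big].
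\end{aligned}
$$

The first two terms on the right are nonpositive by induction. Both brackets are nonnegative by (3.9) and (H2). Hence

$$
(1+\lambda_{x+1})\,C(x,y)\le G .
\tag{3.11}
$$

We also have $\sigma(x,y)\ge\sigma(x-1,y)$, by induction if $x\ge2$ and trivially if $x=1$.

If $p(x+1,y)=c$, then $C(x,y)\le0$ because $p\ge c$. Otherwise $\sigma(x+1,y)=0$, so $G\le-\sigma(x,y)\le0$, and $C(x,y)\le0$ by (3.11). This proves the first inequality in (3.10).

The second inequality is trivial if $\sigma(x,y)=0$. Otherwise $p(x,y)=c$, so $C(x,y)\ge0$, and $G\ge0$ by (3.11). Then

$$
\sigma(x+1,y)\ge2\sigma(x,y)-\sigma(x-1,y)\ge\sigma(x,y).
$$

Thus (3.10) holds, and the marginal cost $1-p$ is nondecreasing in both variables. It never exceeds $k$, and $\mathcal V$ is the set where it equals $k$. The remaining assertions follow. ∎

**Remark 3.1.** Since $b$ is nonincreasing, a removal never carries the state into $\mathcal V$. The optimal policy therefore acts only at the initial time and immediately after infections.

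**Remark 3.2.** For $x=1$, equations (2.4) and (2.5) give $p(1,y)=\max\{c,(1+\lambda_1)^{-y}\}$. By Theorem 3.1, $b(y)=0$ if and only if $(1+\lambda_1)^{-y}\le1-k$. Whether it is optimal to vaccinate everybody thus does not depend on the number of susceptibles.

## 4. Relation with the herd immunity threshold

In this section $\lambda_x=x/\rho$, and $k\in(0,1]$ is fixed. We write $b_\rho$ for the switching curve. It is convenient to use the saving $u(x,y)=kx-v(x,y)$, which satisfies $u(x,0)=kx$, $u(0,y)=0$ and

$$
u(x,y)=\max\left[u(x-1,y),\ \frac{x\big(u(x-1,y+1)-c\big)+\rho\,u(x,y-1)}{x+\rho}\right],\qquad x,y\ge1 .
\tag{4.1}
$$

The case of a single infective is explicit.

**Proposition 4.1.** *If $k\le1/(1+\rho)$, then $b_\rho\equiv0$. Otherwise $b_\rho(1)=\infty$.*

*Proof.* The first assertion is contained in Remark 3.2. If $k>1/(1+\rho)$, then $k\rho>c$. For $y=1$, the second term in (4.1) equals

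$$
\frac{x}{x+\rho}\big(u(x-1,2)+k\rho-c\big).
$$

This is positive and strictly increasing in $x\ge1$, because $u$ is nonnegative and nondecreasing in $x$. Hence $u(\cdot,1)$ is strictly increasing, which means that $b_\rho(1)=\infty$. ∎

### 4.1. The limiting recursion

For $y\ge2$, $\xi\ge0$ and $\theta\ge0$, put

$$
P_y(\xi)=1+\xi+\dots+\xi^y,\qquad h_y(\xi,\theta)=\theta+\frac{\xi-\theta}{P_y(\xi)},\qquad \Phi_y(\theta)=\sup_{\xi\ge0}h_y(\xi,\theta).
$$

The number $1/P_y(\xi)$ is the probability that a random walk with upward odds $\xi$, started at $y$, reaches $0$ before $y+1$. Since $P_y\ge1$, both $h_y$ and $\Phi_y$ are nondecreasing and $1$-Lipschitz in $\theta$.

**Lemma 4.1.** *There is a unique sequence $(\theta_y)_{y\ge2}$ such that*

$$
\theta_y=\Phi_y(\theta_{y+1}),\qquad\lim_{y\to\infty}\theta_y=1 .
\tag{4.2}
$$

*The function $h_y(\cdot,\theta_{y+1})$ has a unique maximizer $\xi_y$. Both sequences are strictly decreasing and exceed $1$. As $y\to\infty$,*

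$$
\xi_y=1+\frac2y+o\Big(\frac1y\Big),\qquad\theta_y=1+\frac{4}{(e^2+1)\,y}+o\Big(\frac1y\Big).
\tag{4.3}
$$

*Proof.* 1. By convexity, $P_y(\xi)\ge\frac12y(y+1)(\xi-1)$. Hence, for $\theta\ge1$,

$$
0<\Phi_y(\theta)-\theta\le\frac{2}{y(y+1)} .
$$

So $\Phi_y\circ\dots\circ\Phi_n(1)$ increases with $n$ to a limit $\theta_y\in(1,1+2/y]$. This sequence satisfies (4.2) and is strictly decreasing. Uniqueness follows from the Lipschitz property.

Put $\varphi_y(\xi)=\xi-P_y(\xi)/P_y'(\xi)$. The derivative $\partial_\xi h_y(\xi,\theta)$ has the sign of $\theta-\varphi_y(\xi)$. Moreover $\varphi_y'=P_yP_y''/(P_y')^2>0$, $\varphi_y(0)=-1$ and $\varphi_y(\infty)=\infty$. The unique maximizer is therefore given by $\varphi_y(\xi_y)=\theta_{y+1}$, and $\xi_y>\theta_{y+1}>1$.

For $\xi>0$, the number $\xi P_y'(\xi)/P_y(\xi)$ is the mean of the law on $\{0,\dots,y\}$ with weights proportional to $\xi^i$. It increases with $y$, so $\varphi_{y+1}\ge\varphi_y$. Thus $\varphi_{y+1}(\xi_y)\ge\theta_{y+1}>\theta_{y+2}$, which gives $\xi_y>\xi_{y+1}$.

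2\. For $z\ge0$ and $t\in[0,2]$, let

$$
\omega_y(z,t)=\frac{y\,(z-t)}{P_y(1+z/y)}=\frac{z(z-t)}{(1+z/y)^{y+1}-1},\qquad\omega(z,t)=\frac{z(z-t)}{e^z-1},
$$

extended by continuity at $z=0$. Then $\omega_y\to\omega$ locally uniformly. Since $(1+z/y)^{y+1}-1\ge z^3/8$, the convergence is uniform on $[0,\infty)\times[0,2]$. Put $t_y=y(\theta_y-1)\in[0,2]$. Then (4.2) reads

$$
y^2(\theta_y-\theta_{y+1})=\max_{z\ge0}\ \omega_y\Big(z,\frac{y\,t_{y+1}}{y+1}\Big),
\tag{4.4}
$$

and the maximum is attained at $z=y(\xi_y-1)$.

The function $\psi(t)=\max_z\omega(z,t)$ is continuous and nonincreasing. For $z>0$, the inequality $\omega(z,t)\le t$ is equivalent to

$$
\frac{z^2}{e^z-1+z}\le t .
$$

The derivative of the left side has the sign of $(2-z)(e^z-1)$. Its maximum is thus $t^*=4/(e^2+1)$, attained only at $z=2$. Hence $\psi(t^*)=t^*$, and $z=2$ is the unique maximizer of $\omega(\cdot,t^*)$.

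3\. We have $t_{y+1}-t_y=(\theta_{y+1}-1)-y(\theta_y-\theta_{y+1})$, which is $O(1/y)$. So (4.4) gives

$$
t_{y+1}-t_y=\frac{t_y-\psi(t_y)+o(1)}{y}.
$$

The quantity $t-\psi(t)$ has the sign of $t-t^*$ and is at least as large in absolute value. Fix $\varepsilon>0$. If $|t_y-t^*|\ge\varepsilon$ for some sufficiently large $y$, then $|t_n-t^*|$ increases by at least $\varepsilon/(2n)$ at every step $n\ge y$. This contradicts boundedness, so $t_y\to t^*$.

Finally, $\omega(z,t^*)\to0<t^*$ as $z\to\infty$. By uniform convergence, the maximizers in (4.4) therefore tend to $2$. This proves (4.3). ∎

### 4.2. Convergence result

**Theorem 4.1.** *Let $\lambda_x=x/\rho$ and $k\in(0,1]$. For every $y\ge2$,*

$$
\lim_{\rho\to\infty}\frac{b_\rho(y)}{\rho}=\xi_y ,
$$

*where $\xi_y=1+2/y+o(1/y)$ is given by Lemma 4.1 and does not depend on $k$.*

*Proof.* 1. Interpolate $u$ linearly in $x$, and put $g_\rho(\xi,y)=u(\rho\xi,y)/(k\rho)$. By (1.1) and Lemma 3.1, $0\le u(x,y)-u(x-1,y)\le k$. So $g_\rho(\cdot,y)$ is nondecreasing and $1$-Lipschitz, with $g_\rho(0,y)=0$ and $g_\rho(\xi,0)=\xi$.

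Every sequence $\rho\to\infty$ has a subsequence along which, for all $y\ge1$,

$$
g_\rho(\cdot,y)\to g(\cdot,y)\ \text{ locally uniformly},\qquad b_\rho(y)/\rho\to\eta_y\in[0,\infty].
$$

We set $g(\xi,0)=\xi$. It suffices to show that $\eta_y=\xi_y$ for $y\ge2$.

By Theorem 3.1, the sequence $(\eta_y)$ is nonincreasing and $g(\cdot,y)$ is constant on $[\eta_y,\infty)$. Put $r_j=g(\xi,j)-g(\xi,j+1)$. Passing to the limit in (4.1) gives

$$
r_{j-1}\le\xi\,r_j\quad\text{for } j\ge1,\qquad\text{with equality if }\xi<\eta_j .
$$

Hence $\xi-g(\xi,y+1)=r_0+\dots+r_y\le P_y(\xi)\,r_y$. In other words, for $y\ge2$ and $\xi\in[0,\infty)$,

$$
g(\xi,y)\ge h_y\big(\xi,g(\xi,y+1)\big),\qquad\text{with equality if }\xi\le\eta_y .
\tag{4.5}
$$

For the equality we used that $\eta_j\ge\eta_y$ when $j\le y$. The endpoint $\xi=\eta_y$ follows by continuity, and is trivial if $\eta_y=0$.

2\. We claim that

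$$
\min(\xi,1)\le g(\xi,y)\le1+\frac1{y-1},\qquad y\ge2 .
\tag{4.6}
$$

For $x<\rho$, induction in the first term of (1.1) gives $v(x,y)\le yx/(\rho-x)$. So $g(\xi,y)=\xi$ for $\xi<1$, and the lower bound follows by monotonicity.

For the upper bound we compare with a random walk, as in Whittle's threshold theorem [12]. Fix a policy. Let $I$ be the number of infections and $X_\infty$ the final number of susceptibles. The cost is $I+k(x-I-X_\infty)$, so the saving is $kX_\infty-cI\le kX_\infty$. For $\zeta>1$, the process $\zeta^{-Y}$ is a supermartingale as long as $X\ge\rho\zeta$, because $\lambda/\zeta+\zeta\le1+\lambda$ whenever $\lambda\ge\zeta$. As $X$ is nonincreasing, optional stopping gives

$$
\mathbf P(X_\infty\ge\rho\zeta)\le\zeta^{-y}.
$$

Integrating over $\zeta$ yields $\mathbf E X_\infty\le\rho\,(1+1/(y-1))$, which proves (4.6).

3\. Put $\gamma_y=\sup_\xi g(\xi,y)$ for $y\ge2$. The supremum may be restricted to $\xi\le\eta_y$, where (4.5) is an equality. Hence $\gamma_y\le\Phi_y(\gamma_{y+1})$, and so

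$$
(\gamma_y-\theta_y)^+\le(\gamma_{y+1}-\theta_{y+1})^+ .
$$

Both $\gamma_y$ and $\theta_y$ tend to $1$, so $\gamma_y\le\theta_y$.

Conversely, put $\pi_y=g(\xi_y,y)$, which is at least $1$ by (4.6). Since $\xi_y>\xi_{y+1}$, inequality (4.5) gives $\pi_y\ge h_y(\xi_y,\pi_{y+1})$. On the other hand, $\theta_y=h_y(\xi_y,\theta_{y+1})$. Thus

$$
(\theta_y-\pi_y)^+\le(\theta_{y+1}-\pi_{y+1})^+ ,
$$

and iterating gives $\pi_y\ge\theta_y$. We conclude that $\gamma_y=\theta_y$ for all $y\ge2$.

4\. If $\eta_y=\infty$ for some $y\ge2$, then letting $\xi\to\infty$ in the equality (4.5) gives $\theta_y=\theta_{y+1}$. This contradicts Lemma 4.1. So $\eta_y$ is finite, and

$$
\theta_y=g(\eta_y,y)=h_y\big(\eta_y,g(\eta_y,y+1)\big)\le h_y(\eta_y,\theta_{y+1})\le\theta_y .
$$

Hence $\eta_y$ maximizes $h_y(\cdot,\theta_{y+1})$, that is, $\eta_y=\xi_y$. ∎

**Remark 4.1.** Since $\xi_y>1$, in a large population the optimal policy leaves a small outbreak supercritical. It counts on early extinction, and it moves toward the herd immunity level in steps as the number of infectives grows.

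## 5. Some counterexamples without (H1) or (H2)

### 5.1. The cost condition (H1)

We first show that the constant $1$ in (H1) cannot be increased, even for the general stochastic epidemic.

**Proposition 5.1.** *If $k>1$, then for every $x$ the set $\{y:(x,y)\in\mathcal V\}$ is finite. If moreover $\lambda_x=x$ and $k<259/256$, then $\mathcal V$ is nonempty. In that case $\mathcal V$ does not lie above a nonincreasing curve as in Theorem 3.1.*

*Proof.* Fix $x\ge1$ and start from $(x-1,y)$. While a susceptible remains, each infection or removal is an infection with conditional probability at least $\lambda_1/(1+\lambda_1)$. For a susceptible to remain at the end, the first $y$ of these events must include fewer than $x$ infections. The probability of this tends to $0$ as $y\to\infty$, uniformly over policies.

Every susceptible who is infected or vaccinated costs at least $1$. Hence $\liminf_{y\to\infty}v(x-1,y)\ge x-1$. For large $y$ we thus have $k+v(x-1,y)>x\ge v(x,y)$, which is the first assertion.

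If $\mathcal V$ were empty, $v$ would equal the expected number $v_0$ of infections in the uncontrolled epidemic. For $\lambda_x=x$, the linear recursion in (1.1) gives

$$
v_0(1,y)=1-2^{-y},\qquad v_0(2,y)=2-2^{-y}-3^{-y},\qquad v_0(3,y)=3-\tfrac34\,2^{-y}-3^{-y}-\tfrac54\,4^{-y}.
$$

So $v_0(3,3)-v_0(2,3)=259/256>k$, which contradicts (1.1). ∎

**Remark 5.1.** In this example $v_0(3,y)-v_0(2,y)$ exceeds $1$ at $y=3$ and tends to $1$ as $y\to\infty$, so $v_0$ is not supermodular. Since $v_0(x,3)\le x$ for all $x$, it is not convex in $x$ either. The properties in Theorem 3.1 are therefore created by the control.

### 5.2. The convexity condition (H2)

**Proposition 5.2.** *Suppose that $\lambda_x/x\to0$ and $k<\lambda_1/(1+\lambda_1)$. Then $(1,1)\in\mathcal V$, but $(x,1)\notin\mathcal V$ for some $x>1$.*

*Proof.* We have $v(1,1)=\min\{\lambda_1/(1+\lambda_1),k\}=k$, so $(1,1)\in\mathcal V$. If $(x,1)\in\mathcal V$ for all $x$, then $v(x,1)=kx$. But (1.1) and the bound $v(x-1,2)\le kx$ give

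$$
v(x,1)\le\frac{\lambda_x(1+kx)}{1+\lambda_x},
$$

which is less than $kx$ as soon as $\lambda_x<kx$. ∎

Consequently, for $\lambda_x=x^r/\rho$ with $r>0$, the conclusion of Theorem 3.1 holds for all $k\in(0,1]$ if and only if $r\ge1$.

Our results do not describe the optimal policy when $k>1$, or when partial vaccination carries a fixed cost in addition to the cost per dose.
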